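\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{indentfirst}

\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\sip}{\bm{\sigma}\mathbf{p}}
\newcommand{\alp}{\bm{\alpha}\mathbf{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf \large Production of electron and positron in slow collisions\\
of heavy nuclei, to all orders in $Z\alpha$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}

We derive the low-velocity asymptotics of $e^+e^-$ production in collisions of point-like nuclei, to all orders in both charges. For $Z_1+Z_2<137$ the cross-section is proportional to $v^{2+4\ga}$, with $\ga=\sqrt{1-(Z_1+Z_2)^2\alpha^2}$, and for $Z_1+Z_2=137$ to $v^2/\ln^4 v$. In both cases the spectra and their normalization are found. For heavier nuclei, including uranium, the yield of free electrons is $v^2$ times a periodic function of $\ln v$, whose mean value we bound from below.

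\end{abstract}

\vspace{8mm}

In the field of a point-like charge $Z$, the Dirac wave functions with $j=1/2$ are known to be singular at the origin \cite{blp}:
\begin{equation}
\psi\sim r^{\ga-1},\qquad \ga=\sqrt{1-\eta^2},\qquad \eta=Z\alpha ;
\end{equation}
we put $\hbar=c=1$, $\alpha=1/137$, and denote the electron mass by $m$. For $Z>137$ the exponent is imaginary, $\ga=i\tau$, and a boundary condition is needed at small distances \cite{case}. Such charges arise for a short time in a collision of two heavy nuclei \cite{gmr}. From now on $\eta=\eta_1+\eta_2$ refers to their total charge, $\eta_{1,2}=Z_{1,2}\,\alpha<1$, and $v\ll1$ is their relative velocity.

For two nuclei of charge $Z$ each, the cross-section of free pair production was estimated in Ref.~\cite{kh} from the lowest-order diagrams as
\begin{equation}\label{kh}
\sigma\sim\frac{128}{3\pi}\,\frac{(Z\alpha)^4v^5}{m^2},
\end{equation}
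which is $0.4\cdot10^{-25}\ {\rm cm}^2$ for uranium at $v=0.1$. The exact calculation of these diagrams \cite{lmin} gave $v^8$ instead of $v^5$. Then Lee and Milstein \cite{lm} found that the first Coulomb correction is less suppressed:
\begin{equation}\label{lm}
\sigma=\frac{\eta_1^2\eta_2^2\,v^6}{1050\,\pi m^2}\left(\pi^2\eta^2+\frac{592}{105}\,v^2\right).
\end{equation}
This formula holds for straight trajectories and $\eta\ll1$. The pairs due to bremsstrahlung of deflected nuclei were calculated in Ref.~\cite{om}, also for $\eta\ll1$. For heavy nuclei there are numerical solutions of the Dirac equation \cite{gmr,num}. There is also the first-order perturbation theory with wave functions of the united atom, used for inner-shell ionization \cite{ion} and for positron production \cite{pos}. However, when both charges are large, the perturbation of the potential between the nuclei is as strong as the potential itself.

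Below we find the asymptotics at $v\to0$ with no expansion in either charge. It turns out that the power of $v$ itself depends on the charge. The results are formulas (\ref{ff}), (\ref{bf}) and (\ref{Kser}) for $\eta<1$, formula (\ref{crit}) for $\eta\simeq1$, and formulas (\ref{per}), (\ref{mean}) for $\eta>1$. We obtain them by matching asymptotic expansions, a method used for the static two-centre problem by Popov \cite{po}. The omitted terms are estimated by power counting.

\vspace{5mm}

We treat the nuclei as classical point charges and neglect radiative corrections. The distance $R(t)$ between them corresponds to a Coulomb orbit with impact parameter $b$ and with $a=Z_1Z_2\alpha/Mv^2$, where $M$ is the reduced mass. The limit $v\to0$ is taken at fixed $ma/v$. The straight trajectories of Refs.~\cite{kh,lmin,lm} are the case $a=0$. We place the origin at the centre of charge and assume that this point is not accelerated. This is true for any nuclei if $a=0$, and for nuclei with equal charge-to-mass ratios if $a\ne0$.

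A pair of energy $\om\sim m$ is created during a time $\sim1/m$, so the essential distances are $R\sim v/m\ll1/m$. Let us consider first the inner region $r\ll1/m$. Here the mass and the time derivative in the Dirac equation are small compared with $1/r$. In the Coulomb gauge the scalar potential is instantaneous, and the vector potential is smaller by a factor $v$. Hence at every moment
\begin{equation}\label{static}
H\psi=0,\qquad H=\alp-U,\qquad U=\frac{\eta_1}{r_1}+\frac{\eta_2}{r_2},
\end{equation}
where $r_{1,2}$ are the distances to the nuclei. At $r\gg R$ we have $U\simeq\eta/r$, and the solutions with $j=1/2$ are
\begin{equation}\label{upm}
u_\pm=r^{\pm\ga-1}
\begin{pmatrix}\sqrt{(1\mp\kappa\ga)/2}\;\,\Omega_{\kappa\mu}\\[1mm]
i\kappa\sqrt{(1\pm\kappa\ga)/2}\;\,\Omega_{-\kappa\mu}\end{pmatrix},
\qquad \kappa=\pm1,\quad \mu=\pm\frac12 .
\end{equation}
Here $\Omega_{-\kappa\mu}=-(\bm\sigma\mathbf n)\,\Omega_{\kappa\mu}$ are the spherical spinors. The combinations $u_c=(u_++u_-)/2$ and $u_s=(u_+-u_-)/2\ga$ have real radial functions for any $\eta$, and are analytic at $\eta=1$. We will repeatedly use Green's formula for a ball,
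\begin{equation}\label{green}
\int d^3r\,[(H\psi)^\dagger\psi'-\psi^\dagger H\psi']=W[\psi,\psi']
\equiv i\oint dS\;\psi^\dagger(\bm\alpha\mathbf n)\psi' .
\end{equation}
For real $\ga$ one finds $W[u_\pm,u_\pm]=0$ and $W[u_\mp,u_\pm]=\pm\ga$. For any $\eta$, $W[u_c,u_s]=1/2$.

The growing waves with $j\ge3/2$ are suppressed at $r\sim R$ by a positive power of $mR$. So we need those solutions of (\ref{static}) which contain no such waves and are regular at the nuclei, i.e., have locally integrable $U|\psi|^2$. Let us classify them by the projection $\mu$ onto the internuclear axis and by the eigenvalue of $\ga_5$. The latter commutes with $H$ and acts in the same way on $u_+$ and $u_-$. In each of the four sectors with $\mu=\pm1/2$ both behaviours (\ref{upm}) are allowed at infinity. This leaves one solution, $\psi\to Au_c+Bu_s$, where $r$ is measured in units of $R$. The counting could fail only if (\ref{static}) had a solution localized at $r\sim R$, with no $j=1/2$ tail. We will see that there is none for $\eta\le1$. Since the problem is analytic in $\eta$, at given $Z_1/Z_2$ such a solution could appear only for isolated values $\eta>1$, which we exclude.

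The flux of our solution vanishes, so $A/B$ is real. Time reversal and reflection in a plane containing the axis transform the four sectors into one another. Therefore $A/B$ is the same in all of them, and for any $\kappa$, $\mu$ and any direction of the axis
\begin{equation}\label{bc}
\psi\to c(t)\left[u_+-K\,R^{2\ga}(t)\,u_-\right],\qquad K=\frac{B-\ga A}{B+\ga A}.
\end{equation}
The constant $K$ depends only on $\eta_1$ and $\eta_2$. It is real for $\eta<1$, and $|K|=1$ for $\eta>1$.

In the outer region $r\sim1/m$ the field differs from that of the charge $\eta$ at rest by quadrupole and magnetic dipole terms, of order $v^2$. Thus the collision reduces to the radial Dirac equation in the static potential $-\eta/r$, with the time-dependent boundary condition (\ref{bc}) at $r\to0$.

\vspace{5mm}

Let us start with $\eta<1$. The regular Coulomb functions, normalized on the energy scale, behave at the origin as $\psi_E\to c_\kappa(E)\,u_+$. From their explicit form (\cite{blp}, \S36),
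\begin{equation}\label{norm}
c_\kappa^2(E)=|E-\kappa\ga m|\,N(E),\qquad
N(E)=\frac{(2p)^{2\ga}}{\pi p}\;e^{\pi\nu}\,\frac{|\Gamma(\ga+i\nu)|^2}{\Gamma^2(2\ga+1)},
\end{equation}
where $p=\sqrt{E^2-m^2}$ and $\nu=\eta E/p$. We project the Dirac equation onto $\psi_E$ and apply Green's formula outside a small sphere:
\[
(i\partial_t-E)\la\psi_E|\psi\ra=W[\psi_E,\psi]=\ga K R^{2\ga}(t)\,c_\kappa(E)\,c(t).
\]
The right-hand side contains the small parameter $(mR)^{2\ga}\sim v^{2\ga}$, however strong the field between the nuclei is. To first order in it, the amplitude of the transition from the energy $-\ep_+$ to the energy $\ep_-$ is
\begin{equation}\label{amp}
{\cal A}=-i\ga K\,c_\kappa(\ep_-)\,c_\kappa(-\ep_+)\int dt\;e^{i\om t}R^{2\ga}(t),
\qquad \om=\ep_++\ep_- ,
\end{equation}
with $\kappa$ and $\mu$ conserved.

The integral is taken with adiabatic switching. Indeed, let us choose $t_0$ such that $1\ll mt_0\ll v^{-2\ga/(2\ga+1)}$. For $|t|<t_0$ perturbation theory applies. For $|t|>t_0$ the field varies on times much longer than $1/\om$, and the transitions between instantaneous states across the gap vanish faster than any power of $1/\om t_0$. The oscillating end-point terms of the integral describe the difference between these states and $\psi_E$, and should be dropped.

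As in the theory of Coulomb excitation \cite{alder}, we parametrize the orbit by
\[
R=\frac v\om\,(x\cosh y+\xi),\quad \om t=x\sinh y+\xi y,\quad
b=\frac v\om\sqrt{x^2-\xi^2},\quad \xi=\frac{\om a}{v}.
\]
Then $dt=R\,dy/v$, and the shift $y\to y+i\pi/2$ gives
\begin{equation}\label{S}
\int d^2b\,\left|\int dt\;e^{i\om t}R^{2\ga}\right|^2
=\frac{2\pi}{v^2}\left(\frac v\om\right)^{4+4\,{\rm Re}\,\ga}\Phi_\ga(\xi),
\end{equation}
\begin{equation}
\Phi_\ga(\xi)=e^{-\pi\xi}\int_\xi^\infty x\,dx\,
\left|\int_{-\infty}^\infty dy\,(\xi+ix\sinh y)^{2\ga+1}\,e^{-x\cosh y+i\xi y}\right|^2 .
\end{equation}
We allow here for complex $\ga$, which will be needed later. For straight trajectories it is simpler to use the Fourier transform of $R^{2\ga}$, equal to $-4\pi\Gamma(2\ga+2)\sin(\pi\ga)/q^{2\ga+3}$. We put $q_z=\om/v$ and integrate its modulus squared with $d^2q_\perp/(2\pi v)^2$. The result is
\begin{equation}\label{Phi0}
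\Phi_\ga(0)=\frac{|\Gamma(2\ga+2)\,\sin\pi\ga|^2}{1+{\rm Re}\,\ga}.
\end{equation}

Now we sum $|{\cal A}|^2$ over $\kappa$ and $\mu$ with the help of (\ref{norm}), and obtain the cross-section of free pair production:
\begin{equation}\label{ff}
\frac{d\sigma}{d\ep_+d\ep_-}=8\pi\ga^2K^2\,\Phi_\ga(\xi)\,\frac{v^{2+4\ga}}{\om^{4+4\ga}}\,
(\ep_+\ep_--\ga^2m^2)\,N(\ep_-)\,N(-\ep_+).
\end{equation}
The pair has zero total angular momentum, and shares its energy in the same way as in a nuclear $E0$ transition \cite{e0}. At large $\om$ the spectrum falls at least as $d\om/\om^3$, so the total cross-section is also proportional to $v^{2+4\ga}$. For two xenon nuclei, for instance, the exponent is 4.46.

The electron can also be created in a level of the united atom, which it then follows adiabatically. For the radial quantum number $n$, the energy of the level is $E_n=m(n+\ga)/n_*$, with $n_*=\sqrt{(n+\ga)^2+\eta^2}$. In this case $\om=\ep_++E_n$, and
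\begin{equation}\label{bf}
\frac{d\sigma_{n\kappa}}{d\ep_+}=4\pi\ga^2K^2\,\Phi_\ga(\xi)\,\frac{v^{2+4\ga}}{\om^{4+4\ga}}\;
c_{n\kappa}^2\,(\ep_++\kappa\ga m)\,N(-\ep_+).
\end{equation}
The coefficient of $u_+$ in the bound state is given by \cite{blp}
\[
c_{n\kappa}^2=\left(\frac{2m\eta}{n_*}\right)^{2\ga+1}
\frac{\Gamma(n+2\ga)}{n_*\,n!\;\Gamma^2(2\ga+1)}\left(\frac{E_n}{m}-\kappa\ga\right).
\]

Let us list, up to logarithms, the corrections to the amplitude (\ref{amp}), which is of order $v^{2\ga}$. The second order in the boundary condition gives $v^{4\ga}$. The terms dropped in (\ref{static}) give $v^{1+2\ga}$. The waves with $j\ge3/2$ in the inner region give no more than this, since $\sqrt{4-\eta^2}\ge1+\ga$. The multipole fields in the outer region give $v^2$. They transfer nonzero angular momentum, and so do not interfere with (\ref{amp}) in the energy spectrum. Thus the relative corrections to (\ref{ff}) and (\ref{bf}) are of order $v^{2\ga}$, $v$ and $v^{4-4\ga}$. The last one is the bremsstrahlung contribution. It is absent for $a=0$, where these fields are polynomial in $t$.

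\vspace{5mm}

It remains to find $K$. In this part we put $R=1$. We will need the inequality
\begin{equation}\label{hardy}
\int d^3r\;r_i\,|\sip\,\varphi|^2>\int d^3r\,\frac{|\varphi|^2}{r_k},\qquad i,k=1,2,
\end{equation}
for a nonzero two-component spinor $\varphi$ such that both sides are finite. For $i=k$ it is known \cite{delv}. With $\tilde\varphi=r\varphi$, the left-hand side is then the integral of $|r\partial_r\tilde\varphi|^2+|(1+\bm\sigma\mathbf l)\tilde\varphi|^2$ with $d\Omega\,dr/r$, and $(1+\bm\sigma\mathbf l)^2\ge1$. For $i\ne k$ it is the massless counterpart of an estimate by Ammari and Qiu \cite{aq}, who used it to bound the ground state energy in a many-centre field. We give a direct derivation, in the spheroidal coordinates also used there, since we need the separated form (\ref{sep}) itself.

Let $\rho,z,\phi$ be the cylindrical coordinates, and
\[
z+i\rho=\tfrac12\cosh(\lambda+i\theta),\qquad
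P=\cosh\frac{\lambda+i\theta}2,\qquad Q=\sinh\frac{\lambda+i\theta}2 .
\]
Then $r_1=|P|^2$, $r_2=|Q|^2$, $dz\,d\rho=r_1r_2\,d\lambda\,d\theta$, and $2PQ^*=\sinh\lambda-i\sin\theta$. A spinor with any half-integer projection $\mu$ has the components $f_{1,2}\,e^{i(\mu\mp1/2)\phi}/\sqrt{2\pi\rho}$. The operator $\bm\sigma\bm\nabla$ acts on $f_{1,2}$ with real coefficients, so we can take them real. It transforms $f=f_1+if_2$ into $(\partial_z+i\partial_\rho)f^*-i\mu f/\rho$. After the substitution $f^*=(X+iY)/P$ this expression becomes
\[
\frac{(D_-X-d_+Y)+i\,(D_+Y+d_-X)}{r_1Q^*},\qquad
D_\pm=\partial_\lambda\pm\frac{\mu}{\sinh\lambda},\quad
d_\pm=\partial_\theta\pm\frac{\mu}{\sin\theta}.
\]
Since $D_\pm$ commute with $d_\pm$, the cross terms in the square cancel upon integration by parts, and
\begin{align}
\int d^3r\;r_1|\sip\,\varphi|^2&=\int d\lambda\,d\theta
\left[(D_-X)^2+(D_+Y)^2+(d_-X)^2+(d_+Y)^2\right],\nonumber\\
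\int d^3r\;|\varphi|^2/r_2&=\int d\lambda\,d\theta\;(X^2+Y^2).\label{sep}
\end{align}
The operators $d_\pm$ make up the Dirac operator on the unit sphere, whose eigenvalues are at least $|\mu|+1/2\ge1$ in modulus. The equations $D_-X=D_+Y=0$ have no normalizable solutions. This proves (\ref{hardy}).

With $G=(\sip)^{-1}$, inequality (\ref{hardy}) means that $\|r_k^{-1/2}G\,r_i^{-1/2}\|\le1$. Let $U'=\eta_1'/r_1+\eta_2'/r_2$ be another potential with nonnegative charges and the same total charge. By the Schwarz inequality,
\begin{equation}\label{bs}
|\la U\varphi|G|U'\chi\ra|<\sum_{i,k}\eta_i\eta_k'\,\|r_i^{-1/2}\varphi\|\,\|r_k^{-1/2}\chi\|
\le\eta\,\|U^{1/2}\varphi\|\,\|U'^{1/2}\chi\| .
\end{equation}
We denote by $G$ the operator $(\alp)^{-1}$ as well; it also interchanges the upper and lower components. A solution of (\ref{static}) with finite $\int d^3r\,U|\psi|^2$ would satisfy $\psi=GU\psi$. For $\eta\le1$ this contradicts (\ref{bs}), so there are indeed no localized solutions. For $\eta<1$ we can expand $H^{-1}=\sum G(UG)^n$.

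Let $\Psi_1$ and $\Psi_2$ be the function $u_+$ with $\kappa=-1$, $\mu=1/2$, centred at the first and at the second nucleus. We introduce
\[
s=\eta_2/\eta,\qquad w=\eta\,(1/r_1-1/r_2),\qquad J=w\,(\Psi_1-\Psi_2).
\]
Since $H\Psi_1=sw\Psi_1$ and $H\Psi_2=-(1-s)w\Psi_2$, the solution with the asymptotics $u_+-Ku_-$ is
\[
\psi=(1-s)\Psi_1+s\Psi_2-s(1-s)H^{-1}J .
\]
Formula (\ref{green}) for a large ball gives
\[
\ga K=s\,\la\Psi_1|w|\psi\ra=-(1-s)\,\la\Psi_2|w|\psi\ra ,
\]
where the angular integration is performed first. The shift of the centre of $u_+$ does not affect the surface term: the first order of the shift has the opposite parity, and the second one contributes as $r^{2\ga-2}$. It follows that $\ga K=s(1-s)\la J|\psi\ra$. The case $s=1$, where $\psi=\Psi_2$ and $K=0$, shows that $\la\Psi_1|w|\Psi_2\ra=0$. Besides,
\[
\la\Psi_1|w|\Psi_1\ra=-\la\Psi_2|w|\Psi_2\ra
=\eta\int_0^1dr\;r^{2\ga}\left(\frac1r-1\right)=\frac{\eta}{2\ga(2\ga+1)} .
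\]
In this way we obtain the exact expression
\begin{equation}\label{Kser}
K=\frac{\eta_1\eta_2}{2\ga^2(2\ga+1)\,\eta}
-\frac{\eta_1^2\eta_2^2}{\ga\,\eta^4}\sum_{n=0}^\infty\la J|G\,(UG)^n|J\ra .
\end{equation}

To estimate the series, we split $J$ between the half-spaces $r_1<r_2$ and $r_1>r_2$, and use (\ref{hardy}), (\ref{bs}):
\[
|\la J_\alpha|G(UG)^n|J_\beta\ra|\le\eta^nI_\alpha I_\beta,\qquad
I_\alpha^2=2\int d^3r\,\min(r_1,r_2)\,|J_\alpha|^2 .
\]
Here the indices label the upper and lower components. The integrals are finite, since $J\sim r_i^{\ga-2}$ near the nuclei and $J\sim r^{\ga-4}$ at infinity. So the series converges geometrically for all $\eta<1$. At small $\eta$ we have $I_{\rm up}\sim\eta^3$ and $I_{\rm low}\sim\eta^2$. The term $n=0$ connects only different components, and hence the sum is $O(\eta^5)$. Therefore
\begin{equation}\label{K0}
K=\frac{\eta_1\eta_2}{2\ga^2(2\ga+1)\,\eta}\,\left[1+O(\eta^2\eta_1\eta_2)\right],
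\end{equation}
uniformly as long as $\ga$ stays away from zero. In particular, the first term suffices when a light nucleus hits a heavy one.

Let us check our result against (\ref{lm}). For $\eta\ll1$ and $a=0$ we have $K=\eta_1\eta_2/6\eta$, $\Phi_\ga(0)=9\pi^2\eta^4/2$, $N=p/\pi$, and (\ref{ff}) turns into
\begin{equation}
\frac{d\sigma}{d\ep_+d\ep_-}=\pi\,\eta_1^2\eta_2^2\,\eta^2\,v^6\;
\frac{p_+p_-\,(\ep_+\ep_--m^2)}{\om^8}.
\end{equation}
This is exactly the $v^6$ term of the spectrum found in Ref.~\cite{lm}, whose integral is the first term of (\ref{lm}). In the same limit the cross-sections (\ref{bf}) add up to $16\pi^2\zeta(3)\,\eta_1^2\eta_2^2\,\eta^5v^6/15015\,m^2$, in agreement with Ref.~\cite{lm} for $\eta_2\ll\eta_1$. For comparable charges that paper has $\eta_1^3+\eta_2^3$ in place of a factor $\eta^3$, which corresponds to capture by two separate ions. In our limit $v\ll\eta$ the electron is captured by the united atom.

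\vspace{5mm}

We should also make sure that $K$ does not vanish when both charges are large. To this end, let the upper and lower components of $\psi$ feel different potentials:
\begin{equation}\label{two}
\sip\,\chi=U_s\,\varphi,\qquad \sip\,\varphi=U_{s'}\,\chi,\qquad
U_s=\eta/r_1-sw,\qquad 0\le s,s'\le1 .
\end{equation}
Due to (\ref{bs}), there is a unique solution whose leading term at infinity is $u_+$ with $\kappa=-1$, $\mu=1/2$. We write the $\kappa=-1$ part of its asymptotics as $u_+-C(s,s')\,u_-/\ga$. Then $C(s,s)=\ga K$ and $C(0,0)=0$, and the interchange of the nuclei gives $C(s,s')=C(1-s,1-s')$.

Let us show that $C(1,0)=0$ as well. In this case $\sip\,r_1\,\sip\,\varphi=\eta^2\varphi/r_2$, and by (\ref{sep}) the variables separate:
\[
X+iY=\sqrt{\sin\theta}\,\left[X_0(\lambda)\cos\frac\theta2+iY_0(\lambda)\sin\frac\theta2\right],
\]
\[
D_+D_-X_0=\ga^2X_0,\qquad Y_0=D_-X_0/\ga .
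\]
For the regular solution $X_0\sim\lambda^{1/2}$, the function $Y_0\sim\lambda^{3/2}$ is also regular at $\lambda=0$. At infinity $X_0\simeq e^{\ga\lambda}+\beta e^{-\ga\lambda}$ with some constant $\beta$, and hence $Y_0\simeq e^{\ga\lambda}-\beta e^{-\ga\lambda}$. Each exponential is accompanied here by a series in $e^{-\lambda}$; we assume $\ga\ne1/2$, and recover this value by continuity. Thus $f\propto e^{\ga\lambda}+\beta e^{-\ga\lambda}e^{i\theta}$. The first term corresponds to the spinor $(1,0)$, with $\kappa=-1$. The second one corresponds to $(\cos\theta,\ \sin\theta\,e^{i\phi})$, with $\kappa=+1$, and does not contribute to $C$.

Now we fix $s'$ and eliminate $\chi$ from (\ref{two}). The equation becomes $h_s\varphi_s=0$, where $h_s=h-U_s$ and $h=\sip\,U_{s'}^{-1}\sip$. It follows from (\ref{bs}) that $\ga^2h\le h_s\le h$. By Green's formula, the increment of $C$ under $s\to s+\delta$ equals $\delta\,\la\varphi_s|w|\varphi_{s+\delta}\ra$. Since $\varphi_{s+\delta}=\varphi_s-\delta\,h_{s+\delta}^{-1}w\varphi_s$, we get
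\begin{equation}\label{incr}
C(s+\delta,s')=C(s,s')+\delta\,\la\varphi_s|w|\varphi_s\ra
-\delta^2\,\la w\varphi_s|h_{s+\delta}^{-1}|w\varphi_s\ra .
\end{equation}
Thus $C$ is concave in $s$. Eliminating $\varphi$ instead, we see that it is concave in $s'$ too.

Let us put $s=s'=0$ in (\ref{incr}). The coefficient of $\delta$ is then $C_1=\eta(1+\ga)/[4\ga(2\ga+1)]$. The equality $C(1,0)=0$ means that $\la w\varphi_0|h_1^{-1}|w\varphi_0\ra=C_1$. Since $h_\delta=(1-\delta)h_0+\delta h_1\ge(\ga^2+\delta\eta^2)\,h_1$, we find
\[
C(\delta,0)\ge\frac{C_1\ga^2\,\delta(1-\delta)}{\ga^2+\delta\,\eta^2}.
\]
Concavity in $s'$ gives $C(s,s)\ge(1-s)\,C(s,0)+s\,C(1-s,0)$. Using the convexity of $1/x$ to combine the two denominators, we arrive at
\begin{equation}\label{Klow}
K\ \ge\ \frac{(1+\ga)\,\eta_1\eta_2}{4\,(2\ga+1)\,\eta\,(\ga^2+2\eta_1\eta_2)}\ >0 .
\end{equation}
So (\ref{ff}) is the true leading term for all $\eta<1$.

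\vspace{5mm}

Let us turn to the vicinity of $\eta=1$, at fixed $Z_1/Z_2$. Here $v^{2\ga}$ is no longer small. The coefficients $A$ and $B$ are analytic in $\ga^2$. If $B$ vanished at $\ga=0$, formula (\ref{bc}) would give $K\to-1$, contrary to (\ref{Klow}). Therefore $K=k^{2\ga}$, where $\ln k=-\ga^{-1}{\rm artanh}\,(\ga A/B)$ is real and finite on both sides of $\eta=1$. With $r$ measured in units of $1/m$, the boundary condition takes the form
\[
\psi\propto u_c+g\,u_s,\qquad g=\ga\coth\left(\ga\ln\frac1{kmR}\right).
\]
Let $L=\ln(1/v)$ be large, with $\ga L$ fixed. If $\ga=i\tau$, we require $\tau L<\pi$, i.e., we stay below the first pole of $g$. Then at $R\sim v/m$
\begin{equation}
g=\ga\coth\ga L+\frac{\ga^2}{\sinh^2\ga L}\,\ln\frac{kmR}{v}+O(L^{-3}).
\end{equation}
The first term is static and of order $1/L$. It changes the coefficients (\ref{norm}), taken at $\ga=0$, only by $O(1/L)$. These coefficients are $c_\kappa^2=e^{\pi\nu}/\sinh\pi|\nu|$. The second term, of order $1/L^2$, is a perturbation. Since $W[u_c,u_s]=1/2$, we should replace $\ga KR^{2\ga}$ in (\ref{amp}) by $g/2$. The orbit integral with $\ln R$ is the limit of (\ref{S}) divided by $4\ga^2$. The constant $k$ drops out, and with relative accuracy $1/L$
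\begin{equation}\label{crit}
\frac{d\sigma}{d\ep_+d\ep_-}=\frac{2\pi^3\ga^4}{\sinh^4\ga L}\;\frac{v^2}{\om^4}\;
\frac{\tilde\Phi(\xi)}{(1-e^{-2\pi\nu_-})(e^{2\pi\nu_+}-1)} .
\end{equation}
Here $\nu_\pm=\eta\,\ep_\pm/p_\pm$, and $\tilde\Phi(\xi)=\lim_{\ga\to0}\Phi_\ga(\xi)/(\pi\ga)^2$, so that $\tilde\Phi(0)=1$. At $\eta=1$ the cross-section is proportional to $v^2/\ln^4v$. For $1/L\ll\ga\ll1$ it goes over into (\ref{ff}) with $K=1$.

\vspace{5mm}

Finally, let $\eta>1$ be fixed, as in a collision of uranium nuclei. Now $u_+$ and $u_-$ are a diverging and a converging wave, with equal and opposite fluxes. Condition (\ref{bc}) means that the centre reflects with the amplitude ${\cal R}(t)=-K^{-1}R^{-2i\tau}(t)$, of unit modulus. The static Coulomb field acts as a barrier between the centre and infinity. We denote by $\varrho(E)$ its reflection amplitude for a wave coming from the centre, and by $T=1-|\varrho|^2$ its transmission coefficient, which vanishes for $|E|<m$.

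In the Coulomb solution behaving as $u_+$, the ratio of the waves $e^{ipr}$ and $e^{-ipr}$ at infinity is, up to a phase \cite{blp},
\[
\frac{\kappa-i\nu m/E}{\ga-i\nu}\;\frac{\Gamma(1+\ga-i\nu)}{\Gamma(1+\ga+i\nu)}\;e^{-i\pi\ga}.
\]
At $\ga=i\tau$ its modulus squared equals $e^{2\pi\tau}\sinh\pi(\nu+\tau)/\sinh\pi(\nu-\tau)$. The time-reversed solution describes a wave incident from infinity and absorbed by the centre. Hence this quantity is $1/(1-T)$ for $E>m$. It is $1-T$ for $E<-m$, where the outgoing wave is $e^{-ipr}$. For $T_\pm=T(\mp\ep_\pm)$ we obtain
\begin{equation}\label{T}
T_\pm=\frac{e^{\mp\pi(\nu_\pm-\tau)}\,\sinh2\pi\tau}{\sinh\pi(\nu_\pm+\tau)} .
\end{equation}

An electron from the lower continuum passes through the barrier, bounces any number of times between the centre and the barrier, and leaves with the energy $\ep_-$. Up to a phase, the amplitude is
\begin{equation}\label{series}
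{\cal A}=\frac{\sqrt{T_+T_-}}{2\pi}\;\sum_{n=0}^\infty\int dt\;e^{i\ep_-t}\,
{\cal R}(t)\left[\varrho(i\partial_t)\,{\cal R}(t)\right]^n e^{i\ep_+t}.
\end{equation}
The sum is understood as the limit of a weakly absorbing centre, $|{\cal R}|\to1-0$; before the limit is taken, the operator series converges because $|\varrho|\le1$. As a check, at small $\tau$ we have $T\simeq2\pi\tau c_\kappa^2$ and, with $m=1$, $\varrho\simeq-1$. The sum is then ${\cal R}/(1+{\cal R})=(1-ig/\tau)/2$, and we recover (\ref{crit}).

Several pairs can now be created in one collision. So we consider the inclusive spectrum of free electrons,
\[
\frac{d\sigma}{d\ep_-}=\sum_{\kappa,\mu}\int d^2b\int_m^\infty d\ep_+\,|{\cal A}|^2 ,
\]
where $-\ep_+$ is the energy of the initially occupied state. The distances $R\gtrsim1/m$, where (\ref{bc}) fails, do not affect this spectrum at $v\to0$. Indeed, the evolution is adiabatic as long as $R\gg v/m$. At this stage the levels can dive into the lower continuum and get filled, which gives the spontaneous positrons \cite{gmr}, but no electron is lifted to a given energy $\ep_->m$. A level that dives at $R\sim1/m$ has a time $\sim1/mv$ to be filled. Thus the state with which the system enters the region $R\sim v/m$ is the same as if (\ref{bc}) held at all $R$.

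At fixed $mb/v$ and $ma/v$ the function $R(t)/v$ does not depend on $v$. Hence the velocity enters (\ref{series}) only through the phase $v^{-2i\tau}$ in ${\cal R}$. Since $d^2b\propto v^2$, we conclude that
\begin{equation}\label{per}
\frac{d\sigma}{d\ep_-}=v^2\,F(\ep_-,\ln v),\qquad
F(\ep_-,\ln v+\pi/\tau)=F(\ep_-,\ln v).
\end{equation}
We have not found $F$ in closed form. However, (\ref{series}) is a Fourier series in $2\tau\ln v$, so its terms do not interfere in the average over a period. Keeping only the term $n=0$ and using (\ref{S}), (\ref{Phi0}), we get the lower bound
\begin{equation}\label{mean}
\la F\ra\ \ge\ \frac2\pi\;T_-\int_m^\infty\frac{d\ep_+}{\om^4}\;T_+\,\Phi_{-i\tau}(\xi),
\qquad \Phi_{-i\tau}(0)=\pi\tau\,(1+4\tau^2)\tanh\pi\tau .
\end{equation}

For two uranium nuclei $\eta=1.343$ and $\tau=0.896$. With good accuracy, $T_-=1$ and $T_+=e^{-2\pi(\nu_+-\tau)}$. For straight trajectories we integrate (\ref{mean}) over $\ep_-$ and substitute $\ep_+/p_+=\cosh y$:
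\begin{equation}\label{U}
\left\la\frac{\sigma}{v^2}\right\ra\ \gtrsim\ \frac{\Phi_{-i\tau}(0)}{3\pi m^2}
\int_0^\infty dy\,(e^{-2y}-e^{-4y})\,e^{-2\pi(\eta\cosh y-\tau)}
\simeq\frac{6\cdot10^{-3}}{m^2}.
\end{equation}

Thus, for uranium on straight trajectories, the cross-section falls on average no faster than $v^2$, in contrast with $v^5$ in (\ref{kh}) and $v^6$ in (\ref{lm}). At $v=0.1$ the bound (\ref{U}) corresponds to about $10^{-25}\ {\rm cm}^2$. This number indicates only the scale: the bound refers to the average, and at this velocity the deflection and the finite size of real nuclei are not negligible. It happens to be close to the estimate (\ref{kh}), and it exceeds the extrapolation of (\ref{lm}), $1.6\cdot10^{-30}\ {\rm cm}^2$, by more than four orders of magnitude.

\begin{thebibliography}{99}

\bibitem{blp} V.B. Berestetskii, E.M. Lifshitz, L.P. Pitaevskii, {\it Quantum Electrodynamics} (Pergamon, Oxford, 1982).

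\bibitem{case} K.M. Case, Phys. Rev. {\bf 80}, 797 (1950). For the logarithmic running and log-periodicity of such boundary conditions, see D.B. Kaplan, J.-W. Lee, D.T. Son, M.A. Stephanov, Phys. Rev. D {\bf 80}, 125005 (2009); O. Aharony, G. Cuomo, Z. Komargodski, M. Mezei, A. Raviv-Moshe, Phys. Rev. Lett. {\bf 130}, 151601 (2023).

\bibitem{gmr} W. Greiner, B. M\"uller, J. Rafelski, {\it Quantum Electrodynamics of Strong Fields} (Springer, Berlin, 1985).

\bibitem{kh} I.B. Khriplovich, JETP Lett. {\bf 100}, 494 (2014); arXiv:1407.6487.

\bibitem{lmin} R.N. Lee, K.T. Mingulov, Phys. Lett. B {\bf 757}, 207 (2016); arXiv:1602.02463.

\bibitem{lm} R.N. Lee, A.I. Milstein, Phys. Lett. B {\bf 761}, 340 (2016); arXiv:1607.05470.

\bibitem{om} I.V. Obraztsov, A.I. Milstein, arXiv:2103.00439.

\bibitem{num} I.A. Maltsev et al., Phys. Rev. A {\bf 91}, 032708 (2015); R.V. Popov et al., Phys. Rev. D {\bf 102}, 076005 (2020).

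\bibitem{ion} D.H. Jakubassa, Z. Phys. A {\bf 293}, 281 (1979); see also P.A. Amundsen, J. Phys. B {\bf 10}, 2177 (1977).

\bibitem{pos} D.H. Jakubassa, M. Kleber, Z. Phys. A {\bf 277}, 41 (1976); J. Bang, J.M. Hansteen, Phys. Lett. A {\bf 72}, 218 (1979).

\bibitem{po} V.S. Popov, Phys. At. Nucl. {\bf 64}, 367 (2001).

\bibitem{alder} K. Alder, A. Bohr, T. Huus, B. Mottelson, A. Winther, Rev. Mod. Phys. {\bf 28}, 432 (1956).

\bibitem{e0} J.R. Oppenheimer, J. Schwinger, Phys. Rev. {\bf 56}, 1066 (1939); D.H. Wilkinson, Nucl. Phys. A {\bf 133}, 1 (1969).

\bibitem{delv} J. Dolbeault, M.J. Esteban, M. Loss, L. Vega, J. Funct. Anal. {\bf 216}, 1 (2004).

\bibitem{aq} H. Ammari, J. Qiu, {\it The concentration conjecture for Dirac--Coulomb operators}, arXiv:2610.28193.

\end{thebibliography}

\end{document}
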